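\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\makeatletter\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}\makeatother
\allowdisplaybreaks
\title{\bf On the minimal value of the correlation measure of arbitrary even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

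\begin{document}
\maketitle

\blfootnote{{\bf MSC 2020:} Primary 11K45; Secondary 11L40, 11T23, 68R15, 94A55}
\blfootnote{{\bf keywords:} pseudorandom sequence, correlation measure, Legendre symbol, incomplete character sums}

\begin{abstract}
We prove that for every fixed $k$ there are binary sequences of every large length $N$ whose correlation measures of all orders up to $k$ are $O\big(\sqrt{N}(\log\log N)^{2k+2}\big)$. For even $k$ this matches the lower bound of Alon, Kohayakawa, Mauduit, Moreira and R\"odl up to a power of $\log\log N$, and it improves the bound $O(\sqrt{N\log N})$ given by random sequences. Our sequences are Legendre symbols of a linear combination of randomly rounded Beatty sequences. The main point is that the Fourier expansion of their correlations runs over a lattice of high rank, which allows us to remove almost all of the logarithmic loss in the completion method, for all shifts at once.
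\end{abstract}

\section{Introduction and statement of results}

Mauduit and S\'ark\"ozy~\cite{ms} proposed three quantities for testing the pseudorandomness of a finite sequence $E_N=(e_1,\dots,e_N)\in\{-1,1\}^N$: the normality measure, the well-distribution measure and the correlation measure. This paper is about the smallest possible value of the third one; the other two are discussed in Section~\ref{sec2}. For integers $0\le d_1<\dots<d_k$ and $1\le M\le N-d_k$, write $D=(d_1,\dots,d_k)$ and
$$
V(E_N,M,D)=\sum_{n=1}^M e_{n+d_1}\cdots e_{n+d_k}.
$$
The \emph{correlation measure of order $k$} is
$$
C_k(E_N)=\max_{M,D}|V(E_N,M,D)|.
$$

The \emph{typical} value of $C_k$ is well understood. Following work of Cassaigne, Mauduit and S\'ark\"ozy~\cite{cms} and of Alon, Kohayakawa, Mauduit, Moreira and R\"odl~\cite{typ}, Schmidt~\cite{schmidt} showed that for fixed $k\ge2$ a random sequence almost surely satisfies
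\begin{equation}\label{random}
C_k(E_N)\sim\sqrt{2(k-1)N\log N}.
\end{equation}

The \emph{minimal} value of $C_k$ is $1$ for odd $k$, as the alternating sequence shows. For even $k$, Alon \emph{et al.}~\cite{min} answered a question from~\cite{cms} by proving that every $E_N$ satisfies
\begin{equation}\label{lower}
C_k(E_N)>\sqrt{\frac12\left\lfloor\frac{N}{k+1}\right\rfloor}.
\end{equation}
This leaves a factor $\sqrt{\log N}$ between~\eqref{lower} and~\eqref{random}. Random sequences are recorded in~\cite{schmidt} as giving the best known existence result, and we know of no earlier upper bound of smaller order for any even $k\ge4$. We show that~\eqref{lower} gives the true order up to a power of $\log\log N$.

\begin{theorem}\label{th1}
For every even $k$ there are constants $c_k,c_k'>0$ such that, for all sufficiently large $N$,
$$
c_k'\sqrt N\le\min_{E_N\in\{-1,1\}^N}C_k(E_N)\le c_k\sqrt N\,(\log\log N)^{2k+2}.
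$$
\end{theorem}

We do not decide whether the factor $(\log\log N)^{2k+2}$ can be removed for $k\ge4$. The upper bound is a special case of the next theorem, in which a single sequence serves for all orders up to a given one and for all linear phases. We write $\ex(x)=\exp(2\pi ix)$.

\begin{theorem}\label{th2}
For every $K\ge1$ there is a constant $c_K$ with the following property. For all sufficiently large $N$ there exists $E_N\in\{-1,1\}^N$ such that
$$
\left|\sum_{n=1}^M e_{n+d_1}\cdots e_{n+d_k}\,\ex(\vartheta n)\right|\le c_K\sqrt N\,(\log\log N)^{2K+2}
$$
for all $1\le k\le K$, all $0\le d_1<\dots<d_k$, all $1\le M\le N-d_k$ and all $\vartheta\in\R$.
\end{theorem}

\section{Comparison with other measures and earlier methods}\label{sec2}

The normality measure $\mathcal N(E_N)$ records how far the numbers of occurrences of patterns in initial segments of $E_N$ deviate from their expectations. The well-distribution measure $W(E_N)$ is the largest absolute value of a sum of the $e_n$ along an arithmetic progression. Both are typically of order $\sqrt N$, see~\cite{typ}, and Aistleitner~\cite{aiw,ain} proved that both have a limit distribution after division by $\sqrt N$. Their minimal values are much smaller. The minimum of $W$ has order $N^{1/4}$, by Roth~\cite{roth} and Matou\v sek and Spencer~\cite{matsp}, and the minimum of $\mathcal N$ is $O((\log N)^2)$, by~\cite{ai2}. Theorem~\ref{th1} shows that random sequences are not extremal for the correlation measures of even order either. Here the ratio between the typical and the minimal value is $(\log N)^{1/2+o(1)}$.\\

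Mauduit and S\'ark\"ozy also introduced the \emph{combined measure} $Q_k(E_N)$. It is defined like $C_k(E_N)$, except that $n$ may run through any arithmetic progression for which all indices $n+d_j$ lie in $\{1,\dots,N\}$. For the Legendre symbol modulo a prime $p$ they proved $Q_k(E_{p-1})=O(k\sqrt p\log p)$, see~\cite{ms}. The indicator function of a residue class is an average of linear phases with unimodular coefficients. Hence the sequence in Theorem~\ref{th2} also satisfies
$$
Q_k(E_N)\le c_K\sqrt N\,(\log\log N)^{2K+2},\qquad 1\le k\le K.
$$
Since $Q_k\ge C_k$, Theorem~\ref{th1} remains true with $Q_k$ in place of $C_k$.\\

Two standard approaches stop short of these bounds. The first is combinatorial discrepancy theory. Spencer's method~\cite{spencer} gains more than a constant factor over a random choice only when the number of constraints is $N^{1+o(1)}$, whereas $C_k$ involves about $N^{k-1}$ essentially different shift vectors. The second is Weil's theorem. It gives $O(\sqrt p)$ for every complete correlation of the Legendre symbol, but the P\'olya--Vinogradov method loses a factor $\log p$ in passing to incomplete sums. In suitable families of character sums this loss is known not to occur for most members; see Kowalski and Sawin~\cite{ks} and Autissier, Bonolis and Lamzouri~\cite{abl}. For the correlation measure, however, not one exceptional shift vector can be allowed.

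We share with~\cite{abl,ks} the use of Deligne's theorem to estimate sums of products of shifted Fourier coefficients; a general account of this technique is given by Fouvry, Kowalski and Michel~\cite{fkm2}. Character sums along a single Beatty sequence have been studied, for other purposes, by Banks and Shparlinski~\cite{bs}. Averaging a sum over small shifts of the variable is a classical device of van der Corput and Vinogradov. The new ingredient is the construction in Section~\ref{sec4}, which eliminates the exceptional set.

\section{Auxiliary results}

From now on $K$ is fixed. All implied constants may depend on $K$, but on nothing else.

\begin{lemma}[{McDiarmid~\cite[Lemma 1.2]{mcd}}]\label{mcd}
Let $Y$ be a real function of at most $q$ independent random variables. Suppose that altering one variable changes $Y$ by at most $c$. Then for $t>0$
$$
\p\big(|Y-\E Y|\ge t\big)\le2\exp\left(-\frac{2t^2}{qc^2}\right).
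$$
\end{lemma}

The next lemma is Mahler's transference theorem, applied to a box; see~\cite[Chapter VIII.5]{cassels}.

\begin{lemma}\label{mahler}
Let $\Gamma$ be a lattice in $\R^q$ with no nonzero point in the box $\prod_{i=1}^q[-\rho_i,\rho_i]$, where $\rho_i>0$. Then the dual lattice has $q$ linearly independent points in $\prod_{i=1}^q[-q!/\rho_i,q!/\rho_i]$.
\end{lemma}

Let $p$ be an odd prime and let $\chi$ be the Legendre symbol modulo $p$, with $\chi(0)=0$. We call $f\in\F_p[x]$ \emph{admissible} if it is a product of $k$ distinct monic linear factors, where $1\le k\le K$. For such $f$ put
$$
G_f(\xi)=\frac1{\sqrt p}\sum_{x\in\F_p}\chi(f(x))\,\ex(-\xi x/p),\qquad\xi\in\F_p.
$$
Weil's bound gives
\begin{equation}\label{weil}
|G_f(\xi)|\le K.
\end{equation}
The following estimate is of a standard type. We include the proof because we need the dependence on $r$.

\begin{lemma}\label{products}
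Let $f$ be admissible and $r\ge1$. Suppose that one of $h_1,\dots,h_{2r}\in\F_p$ is different from all the others. Then
$$
\sum_{\xi\in\F_p}\ \prod_{j=1}^rG_f(\xi+h_j)\overline{G_f(\xi+h_{r+j})}\ll rK^{2r}\sqrt p.
$$
\end{lemma}

\emph{Proof of Lemma~\ref{products}:~} We use the following facts on the $\ell$-adic Fourier transform; see~\cite[Chapter 8]{katz} and~\cite[Section 8]{fkm1}. Let $\mathcal K$ be a geometrically irreducible middle extension sheaf of weight $0$ on $\mathbb A^1$ over $\F_p$, which is not geometrically isomorphic to a sheaf $\mathcal L_{\psi(ax)}$, where $\psi(x)=\ex(x/p)$. Then its normalized Fourier transform $\mathcal G$ is again a geometrically irreducible middle extension sheaf of weight $0$. The stalk of $\mathcal G$ at $\xi$ is, up to the normalizing twist, $H^1_c(\mathbb A^1_{\overline{\F}_p},\mathcal K\otimes\mathcal L_{\psi(-\xi x)})$. Its trace function is minus the normalized Fourier transform of that of $\mathcal K$. Its Swan conductors are bounded in terms of the rank, the number of singularities and the Swan conductors of $\mathcal K$.

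We apply this to the Kummer sheaf $\mathcal K=\mathcal L_{\chi(f)}$. It has rank one, is tame, and is ramified at each of the $k$ roots of $f$, so the hypotheses hold. The trace function of $\mathcal G$ is $-G_f$, and all breaks of $\mathcal G$ are $O(1)$. By the Euler--Poincar\'e formula the stalk of $\mathcal G$ has dimension $k$ at every $\xi\ne0$, and dimension $k-1$ at $\xi=0$. As $\mathcal G$ is a middle extension, it is therefore lisse of rank $k$ outside $0$, and ramified at $0$.

Let $U=\mathbb A^1\setminus\{-h_1,\dots,-h_{2r}\}$. On $U$, let $\mathcal G_j$ be the pullback of $\mathcal G$ under $\xi\mapsto\xi+h_j$ if $j\le r$, and the dual of this pullback if $j>r$. The sheaf $\mathcal M=\bigotimes_j\mathcal G_j$ is lisse and pure of weight $0$, it has rank $k^{2r}$, and its trace function is the product in the lemma.

Choose $j$ such that $h_j$ differs from all the other shifts, and write $\mathcal M=\mathcal G_j\otimes\mathcal M'$. Suppose that $H^2_c(U_{\overline{\F}_p},\mathcal M)\ne0$. Then there is a nonzero geometric homomorphism from $\mathcal G_j$ to the dual of $\mathcal M'$, and it is injective since $\mathcal G_j$ is irreducible. This is impossible, because the inertia group at $-h_j$ acts nontrivially on $\mathcal G_j$ and trivially on $\mathcal M'$. Thus $H^2_c=0$, and also $H^0_c=0$ since $U$ is affine.

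The largest break of a tensor product is at most the largest break of its factors. Hence $\mathcal M$ has Swan conductor $O(k^{2r})$ at each of the at most $2r+1$ points of $\mathbb P^1\setminus U$, and the Euler--Poincar\'e formula gives $\dim H^1_c\ll rk^{2r}$. By the trace formula and Deligne's theorem~\cite{deligne}, the sum over $U(\F_p)$ is $O(rk^{2r}\sqrt p)$. By~\eqref{weil} the remaining points contribute at most $2rK^{2r}$. \qquad$\square$

\section{Idea of the proof and preliminaries}\label{sec4}

Consider first a correlation of the ordinary Legendre sequence, that is, a sum of $\chi(f(n))$ over an interval. The interval can be split into smooth pieces of lengths $1,2,4,\dots$, and by~\eqref{weil} each piece contributes $O(\sqrt p)$. This is the source of the factor $\log p$. We want to save a power of $\log p$ on all pieces but the $O(\log\log p)$ longest ones.

The Fourier transform of a short piece varies slowly. So it would suffice that the averages of $G_f$ over all progressions of length $(\log p)^{O(1)}$ are small. Lemma~\ref{products} shows this apart from a proportion of roughly $p^{-1/2}$ of the progressions, which is far too weak for a union bound over all $f$. If we average instead over a $J$-dimensional progression with random generators, then the exceptional proportion drops to roughly $p^{-J/2}$. For $J>2K$ a union bound becomes possible.

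To have such progressions at our disposal we replace $\chi(n)$ by
$$
\chi\big(n+\lambda_1\lfloor n\alpha_1\rfloor+\dots+\lambda_J\lfloor n\alpha_J\rfloor\big).
$$
The Fourier expansion of a correlation then runs over a lattice of rank $J+1$. For random $\lambda_i$ and $\alpha_i$, short vectors of this lattice provide generators that are random enough. The jumps of the floor functions would cause new logarithmic losses, so we blur them by rounding at random whenever $n\alpha_i$ is just below an integer. Each floor function then costs only a factor $\log\log p$. The rounding affects so few terms that its fluctuations are negligible.\\

We now fix the notation. Vectors are written in bold type, and $\|\cdot\|$ is the maximum norm. Let $N$ be large and put $J=2K+1$. Choose a prime $p$ with $9^{J+2}N\le p\le2\cdot9^{J+2}N$, and set
$$
\eta=(\log p)^{-2},\qquad L=\lceil(\log p)^{20J}\rceil,\qquad T_1=L^{2J+2}.
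$$
We call $\bxi=(\xi_1,\dots,\xi_J)\in\F_p^J$ \emph{good} if
\begin{equation}\label{good}
\left|\frac1{L^J}\sum_{\bm\in\{1,\dots,L\}^J}G_f(\xi_0+\bm\cdot\bxi)\,\ex(\bm\cdot\bth)\right|\le3\eta
\end{equation}
for all admissible $f$, all $\xi_0\in\F_p$ and all $\bth\in\R^J$. Otherwise we call it \emph{bad}.

With $\bla\in\{0,\dots,p-1\}^J$ and $\bal\in[0,1]^J$ we associate two lattices in $\R\times\R^J$, namely
\begin{align*}
\Gamma&=\big\{(n/p,\ \bv-n\bal):~n\in\Z,~\bv\in\Z^J,~n+\bla\cdot\bv\equiv0\bmod p\big\},\\
\Lambda&=\big\{(\xi+p\,\bal\cdot\by,\ \by):~\xi\in\Z,~\by\in\xi\bla/p+\Z^J\big\}.
\end{align*}
Both have determinant $1$. The scalar product of the two displayed points is $\xi n/p+\by\cdot\bv$, which is an integer. Hence $\Lambda$ is the dual of $\Gamma$. A point $\bga=(t,\by)\in\Lambda$ determines the integer $\xi=t-p\,\bal\cdot\by$. We call its residue class modulo $p$ the \emph{label} $\xi(\bga)$. The label is a homomorphism from $\Lambda$ to $\F_p$.

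The random rounding is described by the function
$$
\phi(\bz)=\prod_{i=1}^J\phi_0(z_i),\qquad\text{where}\qquad\phi_0(x)=\frac1\eta\,\textup{length}\big([0,\eta]\cap[x,x+1]\big).
$$
The function $\phi_0$ is continuous and piecewise linear, takes values in $[0,1]$, vanishes outside $[-1,1]$ and has total variation $2$. Its derivative is bounded by $1/\eta$ and has total variation $4/\eta$. Finally, a \emph{window} is a smooth function $w:\R\to\R$ which vanishes outside $[0,2]$ and for which $w,w',w''$ are bounded by a fixed absolute constant.

\section{Main lemmas}

Lemma~\ref{lemmagood} says that almost all tuples of generators are good. Lemma~\ref{lemmapar} selects $\bla$ and $\bal$ so that a good tuple occurs among the labels of short vectors of $\Lambda$. Lemma~\ref{lemmasum} is the resulting estimate for smoothed character sums. In all three lemmas $N$ is assumed to be sufficiently large.

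\begin{lemma}\label{lemmagood}
The number of bad tuples in $\F_p^J$ is at most $p^{J-1/4}$.
\end{lemma}

\begin{lemma}\label{lemmapar}
There exist $\bla$ and $\bal$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] If $(n,\bv)\in\Z\times\Z^J$ is nonzero, $|n|\le N$ and $\|\bv-n\bal\|\le4$, then $n+\bla\cdot\bv\not\equiv0\bmod p$.
\item[\textup{(ii)}] Every cube of side length $1$ contains $O(1)$ points of $\Lambda$.
\item[\textup{(iii)}] There are points $\bga_i=(t_i,\by_i)\in\Lambda$, $1\le i\le J$, with $t_i\ll T_1$ and $\|\by_i\|\ll L^{-2}$, such that the tuple $(\xi(\bga_1),\dots,\xi(\bga_J))$ is good.
\item[\textup{(iv)}] There are at most $4J\eta N$ pairs $(n,i)$, $1\le n\le N$, $1\le i\le J$, for which the fractional part of $n\alpha_i$ is at least $1-\eta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemmasum}
Let $\bla$ and $\bal$ be as in Lemma~\ref{lemmapar}. Let $f$ be admissible, let $w$ be a window, and let $\Phi(\bz)=\prod_{j=1}^k\phi(\bz+\bz_j)$, where $1\le k\le K$, $\bz_j\in\R^J$ and $\bz_1=\mathbf0$. For $T\ge1$ and $a,\vartheta\in\R$ put
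$$
S=\sum_{n\in\Z}\ \sum_{\bv\in\Z^J}w\left(\frac{T(n-a)}p\right)\ex(\vartheta n)\,\Phi(\bv-n\bal)\,\chi\big(f(n+\bla\cdot\bv)\big).
$$
Then $S\ll\sqrt p\,(\log\log p)^J$. If $T\ge L^2T_1$, then $S\ll\eta\sqrt p\,(\log\log p)^J$.
\end{lemma}

\emph{Proof of Lemma~\ref{lemmagood}:~} Fix an admissible $f$ and $\xi_1\ne0$, and set
$$
B(\xi,\theta)=\frac1L\sum_{m=1}^LG_f(\xi+m\xi_1)\,\ex(m\theta),\qquad
A=\Big\{\xi\in\F_p:~\sup_{\theta\in\R}|B(\xi,\theta)|>2\eta\Big\}.
$$
We first show that
\begin{equation}\label{sparse}
\#A\le p^{1/2+1/(5J)}.
\end{equation}
Let $r=\lceil\log p/(38J\log\log p)\rceil$. Then $r^2/L\le(\log p)^{-19J}$, and therefore $(r^2/L)^r\le p^{-1/2}$. Expanding $|B(\xi,\theta)|^{2r}$ gives a sum over $(m_1,\dots,m_{2r})\in\{1,\dots,L\}^{2r}$. If some value occurs exactly once in this tuple, then Lemma~\ref{products} applies with $h_j=m_j\xi_1$, because $L<p$. Every other tuple has at most $r$ distinct entries, so there are at most $L^rr^{2r}$ of them; for these we use~\eqref{weil}. Thus for every $\theta$
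$$
\sum_{\xi\in\F_p}|B(\xi,\theta)|^{2r}\ll rK^{2r}\sqrt p+K^{2r}p\left(\frac{r^2}L\right)^r\ll rK^{2r}\sqrt p.
$$
Moving $\theta$ by at most $L^{-2}$ changes $B(\xi,\theta)$ by at most $2\pi K/L\le\eta$. Hence each $\xi\in A$ satisfies $|B(\xi,j/L^2)|>\eta$ for some $0\le j<L^2$. Markov's inequality gives
$$
\#A\ll L^2r\,(K/\eta)^{2r}\sqrt p.
$$
Since $(K/\eta)^{2r}\le(\log p)^{6r}\le p^{3/(19J)}(\log p)^6$ and $3/19<1/5$, this proves~\eqref{sparse}.\\

Now suppose that~\eqref{good} fails for this $f$ and $\xi_1$, and for some $\xi_0,\xi_2,\dots,\xi_J$ and $\bth$. Consider the points $(m_2,\dots,m_J)\in\{1,\dots,L\}^{J-1}$ for which
\begin{equation}\label{affine}
\xi_0+m_2\xi_2+\dots+m_J\xi_J\in A.
\end{equation}
There are more than $L^{J-2}$ such points, since otherwise the left-hand side of~\eqref{good} would be at most $2\eta+K/L\le3\eta$. An affine hyperplane of $\F_p^{J-1}$ contains at most $L^{J-2}$ points of $\{1,\dots,L\}^{J-1}$. Consequently $J$ of the points satisfying~\eqref{affine} are affinely independent over $\F_p$. These $J$ points, together with the $J$ corresponding elements of $A$, determine $(\xi_0,\xi_2,\dots,\xi_J)$. So for given $f$ and $\xi_1$ there are at most
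$$
L^{J(J-1)}(\#A)^J\le L^{J(J-1)}p^{J/2+1/5}
$$
possibilities for $(\xi_2,\dots,\xi_J)$.

Replacing $f(x)$ by $f(x+c)$ multiplies $G_f(\xi)$ by $\ex(c\xi/p)$. In~\eqref{good} this only changes $\bth$ and contributes a factor of modulus one. It therefore suffices to consider admissible $f$ with $f(0)=0$, and there are at most $Kp^{K-1}$ of these. Including all tuples with $\xi_1=0$, the number of bad tuples is at most
$$
p^{J-1}+Kp^{K-1}\cdot p\cdot L^{J(J-1)}p^{J/2+1/5}.
$$
Since $K+J/2=J-1/2$, this is $p^{J-3/10+o(1)}$. \qquad$\square$\\

\emph{Proof of Lemma~\ref{lemmapar}:~} Choose $\bla$ and $\bal$ independently and uniformly. Let $(n,\bv)$ be a nonzero integer vector with $|n|<p$ and $\|\bv\|<p$. The probability that $n+\bla\cdot\bv\equiv0\bmod p$ is $1/p$ if $\bv\ne\mathbf0$, and $0$ otherwise. Conditioning on $\bal$, we see that (i) fails with probability at most $(2N+1)9^J/p\le1/27$. In the same way, the property
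\begin{equation}\label{empty}
\Gamma\cap\Big([-1/T_1,1/T_1]\times[-L^2,L^2]^J\Big)=\{\mathbf0\}
\end{equation}
fails with probability at most $(3p/T_1)(3L^2)^J/p=3^{J+1}L^{-2}=o(1)$. The expected number of pairs in (iv) is $J\eta N$, so (iv) fails with probability at most $1/4$.\\

Next we show that (i) implies (ii). By (i), the lattice $\Gamma$ has no nonzero point in $[-N/p,N/p]\times[-4,4]^J$. Since $N/p\gg1$, Lemma~\ref{mahler} gives $J+1$ linearly independent points of $\Lambda$ of norm $O(1)$. Any nonzero $\bga\in\Lambda$ forms a linearly independent system together with suitable $J$ of them. The determinant of this system is a nonzero integer, and hence $\|\bga\|\gg1$. This proves (ii).\\

It remains to treat (iii). Put $C=(J+1)!$. If~\eqref{empty} holds, then by Lemma~\ref{mahler} there are $J+1$ linearly independent points $(t,\by)\in\Lambda$ with $|t|\le CT_1$ and $\|\by\|\le CL^{-2}$. Their determinant has absolute value at least $1$. Expanding it along the $t$-coordinates, we find $J$ points $\bga_i=(t_i,\by_i)$ among them such that
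\begin{equation}\label{short}
|t_i|\le CT_1,\qquad\|\by_i\|\le CL^{-2},\qquad|\det(\by_1,\dots,\by_J)|\ge\frac1{(J+1)CT_1}.
\end{equation}

We claim that with probability $1-o(1)$ every system of points of $\Lambda$ satisfying~\eqref{short} has a good tuple of labels. Fix $\bla$ and a bad tuple, and represent its entries by integers $\xi_i$ with $|\xi_i|<p/2$. Suppose that for some $\bal$ there is a system as in~\eqref{short} with these labels. Then $\by_i$ is the unique point of $\xi_i\bla/p+\Z^J$ of norm less than $1/2$, so it does not depend on $\bal$. The integer $t_i-p\,\bal\cdot\by_i$ is congruent to $\xi_i$ and has absolute value at most $CT_1+JCpL^{-2}<p/2$, so it equals $\xi_i$. Therefore
$$
|\xi_i+p\,\bal\cdot\by_i|\le CT_1,\qquad1\le i\le J.
$$
These inequalities confine $\bal$ to a fixed parallelepiped of volume
$$
\frac{(2CT_1/p)^J}{|\det(\by_1,\dots,\by_J)|}\ll T_1^{J+1}p^{-J}.
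$$
By Lemma~\ref{lemmagood}, the sum of these volumes over all bad tuples is $O(T_1^{J+1}p^{-1/4})=o(1)$, uniformly in $\bla$. This proves the claim. Altogether, (i)--(iv) hold with probability at least $1-1/27-1/4-o(1)>0$. \qquad$\square$\\

\emph{Proof of Lemma~\ref{lemmasum}:~} We use the convention $\widehat h(\by)=\int h(\bz)\,\ex(\by\cdot\bz)\,d\bz$ in every dimension. Put
$$
\Psi(t,\by)=\frac1T\,\widehat w\left(\frac{t+p\vartheta}T\right)\widehat\Phi(\by).
$$
We begin by bounding $\Psi$ and its derivatives. Two integrations by parts give $|\widehat w(\tau)|+|\widehat w\,'(\tau)|\ll(1+|\tau|)^{-2}$. The function $\Phi$ is a product of $J$ functions of one variable. Each such factor $h$ is a product of $k$ translates of $\phi_0$, one of which is $\phi_0$ itself. Hence $h(x)$ and $xh(x)$ are Lipschitz functions supported in $[-1,1]$, their total variation is $O(1)$, and their derivatives have total variation $O(1/\eta)$. It follows that
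$$
|\widehat h(y)|+|\widehat h\,'(y)|\ll\min\left(1,\frac1{|y|},\frac1{\eta y^2}\right)\ll\frac1{(1+|y|)(1+\eta|y|)}.
$$
Consequently
\begin{equation}\label{envelope}
|\Psi|+T\,|\partial_t\Psi|+\|\nabla_{\by}\Psi\|\ll\Omega,
\end{equation}
where
$$
\Omega(t,\by)=\frac1T\left(1+\frac{|t+p\vartheta|}T\right)^{-2}\prod_{i=1}^J\frac1{(1+|y_i|)(1+\eta|y_i|)}.
$$
The function $\Omega$ changes by a bounded factor when $t$ moves by at most $T$ and $\by$ moves by at most $1$. Since $T\ge1$, property (ii) yields
\begin{equation}\label{mass}
\sum_{\bga\in\Lambda}\Omega(\bga)\ll\int_{\R^{J+1}}\Omega\ll\big(\log(1/\eta)\big)^J\ll(\log\log p)^J.
\end{equation}

Now let $H(s,\bz)=w(T(s-a/p))\,\ex(p\vartheta s)\,\Phi(\bz)$, so that $\widehat H(t,\by)=\ex(a\vartheta)\,\ex(at/p)\,\Psi(t,\by)$. Fourier inversion on $\F_p$ gives
$$
S=\frac1{\sqrt p}\sum_{\xi=0}^{p-1}G_f(\xi)\sum_{n,\bv}H(n/p,\bv-n\bal)\,\ex\left(\frac{\xi(n+\bla\cdot\bv)}p\right).
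$$
We apply Poisson summation to the inner sum, and substitute $n=ps$, $\bv=\bz+ps\bal$ in the resulting integrals. The inner sum becomes
$$
p\sum_{\xi'\equiv\xi\bmod p}\ \ \sum_{\by\in\xi\bla/p+\Z^J}\widehat H(\xi'+p\,\bal\cdot\by,\ \by)=p\sum_{\bga\in\Lambda:~\xi(\bga)=\xi}\widehat H(\bga).
$$
This is justified because $H$ is continuous with compact support and the series converges absolutely, by~\eqref{envelope} and~\eqref{mass}. We obtain
\begin{equation}\label{dual}
S=\ex(a\vartheta)\sqrt p\sum_{\bga=(t,\by)\in\Lambda}G_f(\xi(\bga))\,\ex(at/p)\,\Psi(\bga).
\end{equation}
The first assertion now follows from~\eqref{weil}, \eqref{envelope} and~\eqref{mass}.\\

Assume that $T\ge L^2T_1$. Take the points $\bga_i=(t_i,\by_i)$ from (iii), let $\bxi$ be the good tuple of their labels, and put $\bth=(at_1/p,\dots,at_J/p)$. For $\bm\in\{1,\dots,L\}^J$ let $\bga(\bm)=m_1\bga_1+\dots+m_J\bga_J\in\Lambda$. The first coordinate of $\bga(\bm)$ is $O(LT_1)=O(T/L)$, and its other coordinates are $O(1/L)$. By~\eqref{envelope},
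$$
\Psi(\bga+\bga(\bm))=\Psi(\bga)+O\big(\Omega(\bga)/L\big).
$$
We replace $\bga$ by $\bga+\bga(\bm)$ in~\eqref{dual} and average over $\bm$. The sum in~\eqref{dual} then equals
$$
\sum_{\bga=(t,\by)\in\Lambda}\ex(at/p)\,\Psi(\bga)\left(\frac1{L^J}\sum_{\bm}G_f\big(\xi(\bga)+\bm\cdot\bxi\big)\,\ex(\bm\cdot\bth)\right)+O\left(\frac1L\sum_{\bga\in\Lambda}\Omega(\bga)\right).
$$
Since $\bxi$ is good, the inner average has absolute value at most $3\eta$ for every $\bga$. As $1/L\le\eta$, the second assertion follows from~\eqref{envelope} and~\eqref{mass}. \qquad$\square$

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}

Fix $\bla$ and $\bal$ as in Lemma~\ref{lemmapar}. Let $\zeta_{n,i}$, for $n\in\Z$ and $1\le i\le J$, be independent random variables with uniform distribution on $[0,\eta]$. Define
$$
\bv(n)=\big(\lfloor n\alpha_i+\zeta_{n,i}\rfloor\big)_{1\le i\le J},\qquad g_n=\chi\big(n+\bla\cdot\bv(n)\big).
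$$
The $g_n$ are independent. We have $\|\bv(n)-n\bal\|\le1$, and $\p(\bv(n)=\bv)=\phi(\bv-n\bal)$ for every $\bv\in\Z^J$. For $1\le n\le N$ we set $e_n=g_n$ if $g_n\ne0$, and $e_n=1$ otherwise.

By (i), the residues $n+\bla\cdot\bv(n)$, $1\le n\le N$, are distinct modulo $p$. So $e_n\ne g_n$ for at most one $n$, and replacing $e_n$ by $g_n$ changes each sum in Theorem~\ref{th2} by at most $K$. After a shift of the summation index, it remains to bound the sums
$$
Y=\sum_{a<n\le b}g_{n+d_1}\cdots g_{n+d_k}\,\ex(\vartheta n),
$$
where $k\le K$, $0=d_1<\dots<d_k$, and $a,b$ are integers with $0\le a<b\le N-d_k$.\\

We first estimate $\E Y$. By independence and the multiplicativity of $\chi$, for every $n\in\Z$
\begin{equation}\label{mean}
\E\,(g_{n+d_1}\cdots g_{n+d_k})=\sum_{\bu}\ \sum_{\bv\in\Z^J}\Phi_{\bu}(\bv-n\bal)\,\chi\big(f_{\bu}(n+\bla\cdot\bv)\big).
\end{equation}
Here $\bu=(\bu_1,\dots,\bu_k)$ runs over all tuples of vectors in $\Z^J$ with $\bu_1=\mathbf0$, and
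$$
\Phi_{\bu}(\bz)=\prod_{j=1}^k\phi(\bz+\bu_j-d_j\bal),\qquad f_{\bu}(x)=\prod_{j=1}^k(x+d_j+\bla\cdot\bu_j).
$$
The function $\Phi_{\bu}$ vanishes identically unless $\|\bu_j-d_j\bal\|\le2$ for all $j$. This leaves $O(1)$ tuples $\bu$. For each of them, and for $i\ne j$, property (i) applies to the nonzero vector $(d_i-d_j,\bu_i-\bu_j)$. It shows that the linear factors of $f_{\bu}$ are distinct modulo $p$. Thus $f_{\bu}$ is admissible.

Fix a smooth function $\sigma$ with $\sigma(x)=0$ for $x\le0$ and $\sigma(x)=1$ for $x\ge1$. Let $\nu$ be the integer with $N\le2^\nu<2N$. The functions
$$
w_0(x)=\sigma(x)-\sigma(x/2),\qquad w_1(x)=\sigma(x)-\sigma\big(x-(b-a)/2^\nu\big)
$$
are windows. On the integers, the indicator function of $(a,b]$ equals
\begin{equation}\label{dyadic}
\sigma(n-a)-\sigma(n-b)=w_1\left(\frac{n-a}{2^\nu}\right)+\sum_{j=0}^{\nu-1}\left(w_0\left(\frac{n-a}{2^j}\right)-w_0\left(\frac{n-b}{2^j}\right)\right).
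\end{equation}
By~\eqref{mean} and~\eqref{dyadic}, $\E Y$ is a signed sum of expressions of the form treated in Lemma~\ref{lemmasum}. There are $O(1)$ of them for each value $T=p/2^j\ge1$, $0\le j\le\nu$. Only $O(\log\log p)$ of these values are smaller than $L^2T_1$. To the other $O(\log p)$ values we apply the second bound of the lemma. This gives
\begin{equation}\label{expect}
\E Y\ll\sqrt p\,(\log\log p)^J\,(\log\log p+\eta\log p)\ll\sqrt N\,(\log\log N)^{2K+2},
\end{equation}
uniformly in all parameters.\\

Next we estimate $Y-\E Y$. If the fractional part of $n\alpha_i$ is less than $1-\eta$, then $\zeta_{n,i}$ has no influence on $g_n$. So by (iv), $Y$ is a function of at most $4J\eta N$ of the variables $\zeta_{n,i}$. Altering one of them affects at most $K$ summands, and hence changes $Y$ by at most $2K$. Lemma~\ref{mcd}, applied to the real and imaginary parts, gives
$$
\p\left(|Y-\E Y|\ge2\sqrt N\right)\le4\exp\left(-\frac{(\log p)^2}{8JK^2}\right).
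$$
Restrict $\vartheta$ to the multiples of $N^{-2}$ in $[0,1)$. Then there are at most $KN^{K+3}$ choices of $k,d_2,\dots,d_k,a,b,\vartheta$. Hence, for large $N$, there is an outcome of the $\zeta_{n,i}$ for which $|Y-\E Y|<2\sqrt N$ holds for all these choices simultaneously. The sum $Y$ has period $1$ in $\vartheta$, and moving $\vartheta$ by at most $N^{-2}$ changes it by at most $2\pi$. In view of~\eqref{expect}, this outcome satisfies
$$
Y\ll\sqrt N\,(\log\log N)^{2K+2}
$$
for all parameters and all real $\vartheta$. This proves Theorem~\ref{th2}.\\

Taking $K=k$ and $\vartheta=0$ gives the upper bound in Theorem~\ref{th1}. The lower bound is~\eqref{lower}. \qquad$\square$

\end{document}
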